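\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[A short proof of a criterion for vanishing of Tor]
{A short proof of a criterion for vanishing of Tor \\ over complete intersections}
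\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Celikbas, Iyengar, Piepmeyer, and Wiegand showed that, over a complete intersection in an unramified regular local ring, depth conditions on $M$, $N$, and $M\otimes N$, together with the vanishing of Dao's pairing $\eta(M,N)$, force $\Tor_i(M,N)=0$ for all $i\ge1$. We give a short proof that is the same in every codimension. The depth lemma and one count of lengths reduce the statement to the classical theorem on partial Euler characteristics over regular rings. The proof also removes a hypothesis on supports and determines the sign of $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Auslander \cite{Au}, extended to ramified rings by Lichtenbaum \cite{Li}, says that two finitely generated modules over a regular local ring are Tor-independent whenever their tensor product is torsion-free. Huneke and Wiegand \cite{HW} found a substitute for hypersurfaces, and Huneke, Jorgensen, and Wiegand \cite{HJW} treated complete intersections of codimension two and three. Dao \cite{Da2} introduced a numerical invariant $\eta$ and used it to obtain a criterion in arbitrary codimension. Celikbas, Iyengar, Piepmeyer, and Wiegand sharpened his criterion as follows; the terms are explained in (\ref{ci}), (\ref{serre}), and (\ref{eta}).

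\begin{theorem}[{\cite[Theorem 3.10]{CIPW}}]
\label{thm:CIPW}
Suppose the completion of the local ring $R$ is a complete intersection of relative codimension $c\ge1$ in an unramified regular local ring. Finitely generated $R$-modules $M$ and $N$ have $\Tor^R_i(M,N)=0$ for all $i\ge1$, provided that
\begin{enumerate}[\rm(i)]
\item $\dim R\ge c$;
\item $M$ and $N$ satisfy $(S_{c-1})$, the module $M\otimes_RN$ satisfies $(S_c)$, and $\Tor_i^R(M,N)$ has finite length for $i\gg0$;
\item the support of $M$ contains that of the torsion submodule of $N$;
\item $\eta^R_c(M,N)=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{CIPW} is an induction on $c$. The case $c=1$ requires Dao's rigidity theorem and a separate analysis of the torsion in $N$. The inductive step replaces $M$ and $N$ by their quasi-liftings to a ring of smaller codimension. It calls on results of \cite{HJW} to carry the depth conditions to the new modules and the vanishing of Tor back again, and on Dao's additivity and change of rings theorems to keep track of $\eta$.

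We work instead with a single complex $P$, obtained by continuing a free resolution of $M$ for $c$ steps to the right. After localizing, the depth lemma shows that $P\otimes_RN$ is exact in $c$ consecutive degrees. Because of this gap, a count of lengths expresses $-2^cc!\,\eta^R_c(M,N)$ as the sum of a length and a partial Euler characteristic over the ambient regular ring. Both are nonnegative, so both vanish, and this forces the vanishing of Tor. We do not need $P$ to be exact, so torsion plays no role and $c=1$ is not a special case. Hypothesis (iii) is never used, and (iv) can be weakened to $\eta^R_c(M,N)\ge0$; see Theorem~\ref{thm:main}.

Apart from textbook facts, the proof quotes one result: the theorem of Lichtenbaum and Hochster on modules over regular rings, recalled as Theorem~\ref{thm:LH}. The original proof depends on it too, through Dao's rigidity theorem. We use no quasi-liftings, no depth formula, and no property of $\eta$ beyond its definition.

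Several of the ideas have earlier sources. The plan of producing consecutive vanishing Tors from depth, and then invoking a rigidity theorem, is carried out with iterated pushforwards in \cite{Ce}, \cite[\S3]{CST}, and \cite[Theorem A.4]{CIPW}. Asgharzadeh, Celikbas, and Sadeghi \cite[Theorem 3.1 and Proposition 3.5]{ACS} obtain such vanishing by comparing local cohomology with Tate homology and with Ext modules of the transpose. The complex $P$ goes back to Auslander and Bridger \cite{AB}, and our use of the depth lemma is the proof of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Lemma~\ref{lem:count} is a version for complexes of Dao's rigidity theorem \cite[Theorem 6.3]{Da2}, and its proof follows his length counts in \cite[Lemma 2.10]{Da1} and \cite[Theorem 4.3]{Da2}. In \cite{Da2} the count rests on a structure theory for Tor over the ring of cohomology operators; here an elementary inequality takes the place of that theory.

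\section{Preliminaries}

Rings are commutative and noetherian, and modules are finitely generated. We write $M^*=\Hom_R(M,R)$ and set $\depth 0=\infty$. Complexes are indexed homologically and are bounded below. For a complex $P$ and a module $N$, we put $\Tor_i^R(P,N)=\HH_i(P\lotimes_RN)$ for all $i\in\mathbb Z$.

\begin{chunk}\textbf{Complete intersections.}
\label{ci}
We say that $R$ is a \emph{complete intersection of relative codimension $c$ in} a regular local ring $(Q,\fn)$ if $R=Q/(f_1,\dots,f_c)$ for a $Q$-regular sequence $f_1,\dots,f_c$ in $\fn$. Such a ring is Gorenstein. Hence every maximal Cohen-Macaulay $R$-module $M$ is reflexive and has $\Ext^i_R(M^*,R)=0$ for $i\ge1$; see \cite[Theorem 3.3.10]{BH}.

The ring $Q$ is \emph{unramified} if it contains a field, or if its residue characteristic $p$ is positive and $p\notin\fn^2$. This property passes to localizations \cite[Lemma 3.4]{Au}. Thus, if $R$ is a complete intersection of relative codimension $c$ in an unramified regular local ring, then so is $R_\fp$ for each prime $\fp$.
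\end{chunk}

\begin{chunk}\textbf{Serre's conditions.}
\label{serre}
An $R$-module $M$ satisfies $(S_n)$ if
\[
\depth_{R_\fp}M_\fp\ge\min\{n,\height\fp\}\quad\text{for every prime $\fp$ of $R$.}
\]
When $R$ is local and $\widehat R$ is Cohen-Macaulay, this condition passes from $M$ to $\widehat M$. Indeed, let $\fq$ be a prime of $\widehat R$ lying over $\fp$. The fiber $\widehat R_\fq/\fp\widehat R_\fq$ is Cohen-Macaulay, say of dimension $\delta$, so $\height\fq=\height\fp+\delta$ and $\depth\widehat M_\fq=\depth M_\fp+\delta$; see \cite[Theorems 15.1 and 23.3]{Mat}.
\end{chunk}

\begin{chunk}\textbf{Change of rings.}
\label{cor}
Let $R=S/(f)$, where $f$ is a non-zerodivisor of $S$. For a complex $P$ of $R$-modules and an $R$-module $N$, there is a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to\Tor^R_{i-1}(P,N)\to\Tor^S_i(P,N)\to\Tor^R_i(P,N)\to\Tor^R_{i-2}(P,N)\to\cdots.
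\end{equation}
To see this, note that the homology of $R\lotimes_SN$ consists of a copy of $N$ in each of the degrees $0$ and $1$. Truncation gives an exact triangle $\Sigma N\to R\lotimes_SN\to N\to$ in the derived category of $R$. Apply $P\lotimes_R-$ and take homology.
\end{chunk}

The next result is due to Lichtenbaum \cite{Li}, apart from a case of equality settled by Hochster \cite{Ho}; see also \cite[Theorem 2.9]{Da1}.

\begin{theorem}[Lichtenbaum, Hochster]
\label{thm:LH}
Let $W$ and $N$ be modules over an unramified regular local ring $Q$, with $\Tor_i^Q(W,N)$ of finite length for all $i\ge1$. Then
\[
\chi^Q_1(W,N):=\sum_{i\ge1}(-1)^{i-1}\length\Tor^Q_i(W,N)\ge0,
\]
and equality holds only if $\Tor_i^Q(W,N)=0$ for all $i\ge1$.
\end{theorem}

At primes of small height we need a special case of a theorem of Jorgensen \cite{Jo}, which has a quick proof.

\begin{lemma}
\label{lem:mcm}
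Let $R$ be a complete intersection in a regular local ring $Q$, and let $L$ and $N$ be $R$-modules, with $N$ maximal Cohen-Macaulay. If $\Tor_i^R(L,N)$ vanishes for $i\gg0$, then it vanishes for all $i\ge1$.
\end{lemma}

\begin{proof}
We may assume $L\ne0$. Let $s$ be the largest integer with $\Tor^R_s(L,N)\ne0$, and let $c$ be the relative codimension. By \eqref{eq:les}, each of the $c$ steps from $R$ up to $Q$ raises the top nonvanishing degree of Tor by one. Thus $\Tor^Q_{s+c}(L,N)\ne0$. The Auslander-Buchsbaum formula gives $\pd_QN=c$, so $s=0$.
\end{proof}

\section{Main theorem}

We recall the definition of $\eta$, compute it in the presence of a gap, and then prove the theorem.

\begin{chunk}\textbf{The $\eta$-pairing} (Dao \cite[Definition 4.2]{Da2})\textbf{.}
\label{eta}
Let $R$ be local, let $N$ be a module, and let $P$ be a module or a complex. Assume $\Tor_i^R(P,N)$ has finite length for all $i\ge i_0$. For $c\ge1$, set
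\[
\eta_c^R(P,N)=\lim_{n\to\infty}\frac1{n^c}\sum_{i=i_0}^n(-1)^i\length\Tor_i^R(P,N)
\]
when the limit exists. Changing finitely many terms of the sum does not affect the limit. In particular, it is zero if $\Tor_i^R(P,N)=0$ for $i\gg0$.
\end{chunk}

\begin{lemma}
\label{lem:count}
Let $R=Q/(f_1,\dots,f_c)$ be a complete intersection of relative codimension $c\ge1$ in an unramified regular local ring $Q$. Let $N$ be an $R$-module, and let $P$ be a complex of $R$-modules with $\HH_i(P)=0$ for $i\ge1$. Assume $\Tor_i^R(P,N)$ is zero for $-c<i\le0$ and has finite length for $i\ge1$.

Then $\eta^R_c(P,N)$ exists and is at most zero. If it equals zero, then $\Tor_i^R(P,N)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
For $0\le j\le c$, put $T^j_i=\Tor_i^{Q/(f_1,\dots,f_j)}(P,N)$. In \eqref{eq:les} the module $T^{j-1}_i$ lies between $T^j_{i-1}$ and $T^j_i$. Descending induction on $j$ therefore shows that $T^j_i$ is zero for $-j<i\le0$ and has finite length for $i\ge1$. Set
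\[
a^j_i=\length T^j_i\quad\text{and}\quad\sigma_j(n)=\sum_{i=1}^n(-1)^ia^j_i.
\]

Resolve $P$ by a complex $U$ of finitely generated free $Q$-modules, and let $W=\coker(U_1\to U_0)$. As $\HH_i(P)=0$ for $i\ge1$, the complex $U_{\ge0}$ is a free resolution of $W$. Hence $T^0_i=\Tor^Q_i(W,N)$ for $i\ge1$. For $n\gg0$ we thus have $a^0_n=0$ and $\sigma_0(n)=-\chi_1^Q(W,N)$.

Now let $j\ge1$ and $n\ge2$. Since $T^j_0=0$, a segment of \eqref{eq:les} gives an exact sequence of modules of finite length
\[
0\to B\to T^{j-1}_n\to T^j_n\to T^j_{n-2}\to\cdots\to T^j_2\to0\to T^{j-1}_1\to T^j_1\to E_j\to0.
\]
Here $E_j$ is the image of $T^j_1$ in $T^j_{-1}$, so its length $e_j$ is zero for $j\ge2$. We read off
\begin{equation}
\label{eq:growth}
a^j_1=a^{j-1}_1+e_j\quad\text{and}\quad a^j_n\le a^j_{n-2}+a^{j-1}_n,
\end{equation}
and the alternating sum of lengths yields
\begin{equation}
\label{eq:sum}
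\sigma_j(n)-\sigma_j(n-2)=\sigma_{j-1}(n)-e_j-(-1)^n\length B,\qquad \length B\le a^{j-1}_n.
\end{equation}

Put $\gamma=\chi^Q_1(W,N)+e_1$. As $a^0_n=0$ for $n\gg0$, the inequality in \eqref{eq:growth} implies $a^j_n=O(n^{j-1})$ for $j\ge1$. So the right side of the equation in \eqref{eq:sum} is $-\gamma$ when $j=1$ and $n\gg0$, and it is $\sigma_{j-1}(n)+O(n^{j-2})$ when $j\ge2$. Summing over $n,n-2,n-4,\dots$, we obtain by induction on $j$ that
\[
\sigma_j(n)=-\frac{\gamma}{2^jj!}\,n^j+O(n^{j-1})\quad\text{for $1\le j\le c$.}
\]
For $j=c$ this says that $\eta^R_c(P,N)$ exists and that
\[
-2^cc!\,\eta^R_c(P,N)=\chi_1^Q(W,N)+e_1.
\]
Both terms on the right are nonnegative, by Theorem~\ref{thm:LH}. If their sum is zero, then $e_1=0$, and the same theorem gives $a^0_n=0$ for all $n\ge1$. Induction on $j$ and $n$, using \eqref{eq:growth}, then gives $a^j_n=0$ for all $j$ and all $n\ge1$.
\end{proof}

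The following statement contains Theorem~\ref{thm:CIPW}.

\begin{theorem}
\label{thm:main}
Suppose the completion of the local ring $(R,\fm)$ is a complete intersection of relative codimension $c\ge1$ in an unramified regular local ring. Let $M$ and $N$ be $R$-modules such that
\begin{enumerate}[\rm(i)]
\item $\dim R\ge c$;
\item $M$ and $N$ satisfy $(S_{c-1})$, the module $M\otimes_RN$ satisfies $(S_c)$, and $\Tor_i^R(M,N)$ has finite length for $i\gg0$;
\item $\eta^R_c(M,N)\ge0$.
\end{enumerate}
Then $\Tor_i^R(M,N)=0$ for all $i\ge1$.
\end{theorem}

\begin{proof}
The hypotheses ascend to $\widehat R$, by (\ref{serre}), and the conclusion descends, so we may assume $R$ is complete. Choose resolutions $F\to M$ and $G\to M^*$ by finitely generated free modules. Splice $F$ and $G^*$ along the map $F_0\to M\to M^{**}\to G_0^*$ to form the complex
\[
P:\quad\cdots\to F_1\to F_0\to G_0^*\to G_1^*\to\cdots\to G_{c-1}^*\to0,
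\]
with $F_0$ in degree $0$ and $G_{c-1}^*$ in degree $-c$. Put $H_i=\HH_i(P\otimes_RN)=\Tor_i^R(P,N)$. For $i\ge1$ we have $\HH_i(P)=0$ and $H_i=\Tor^R_i(M,N)$. We will show that
\[
H_i=0\quad\text{for all $i>-c$.}
\]
Suppose not, and choose a prime $\fp$ of least height such that $(H_i)_\fp\ne0$ for some $i>-c$. Then $N_\fp\ne0$, and $(H_i)_\fp$ has finite length for every $i>-c$. If $\fp\ne\fm$, then (ii) gives $(H_i)_\fp=0$ for $i\gg0$. By (\ref{ci}), Lemmas~\ref{lem:mcm} and \ref{lem:count} are available over $R_\fp$.

\smallskip
\noindent\textsc{Case 1:} $\height\fp<c$. Here $\fp\ne\fm$, by (i). By (ii), the module $N_\fp$ is maximal Cohen-Macaulay, and $M_\fp$ is zero or maximal Cohen-Macaulay. It follows from (\ref{ci}) that $P_\fp$ is exact in all degrees above $-c$. Thus $P_\fp$ is a shifted free resolution of a module $L$, and $(H_i)_\fp=\Tor^{R_\fp}_{i+c}(L,N_\fp)$. These modules vanish for $i\gg0$, hence for all $i>-c$ by Lemma~\ref{lem:mcm}. This contradicts the choice of $\fp$.

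\smallskip
\noindent\textsc{Case 2:} $\height\fp\ge c$. Let $C_i=\coker(P_{i+1}\otimes_RN\to P_i\otimes_RN)_\fp$, so that there are exact sequences
\[
0\to(H_i)_\fp\to C_i\to(P_{i-1}\otimes_RN)_\fp\to C_{i-1}\to0.
\]
By (ii), the module $C_0=(M\otimes_RN)_\fp$ has depth at least $c$, and each $(P_{i-1}\otimes_RN)_\fp$ has depth at least $c-1$. Suppose $-c<i\le0$ and $\depth C_i\ge c+i$. As $c+i>0$, the finite length submodule $(H_i)_\fp$ of $C_i$ is zero, and the depth lemma then gives $\depth C_{i-1}\ge c+i-1$. Descending from $i=0$, we conclude that $(H_i)_\fp=0$ for $-c<i\le0$.

Therefore Lemma~\ref{lem:count} applies to $P_\fp$ and $N_\fp$, and gives $\eta_c^{R_\fp}(P_\fp,N_\fp)\le0$. But this number is $\eta^R_c(M,N)\ge0$ if $\fp=\fm$, and is zero otherwise. So it is zero, and the lemma yields $(H_i)_\fp=0$ for all $i\ge1$. This again contradicts the choice of $\fp$.
\end{proof}

\begin{remark}
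Under hypotheses (i) and (ii) the limit $\eta_c^R(M,N)$ always exists \cite[Theorem 4.3]{Da2}. The theorem thus says that $\eta^R_c(M,N)\le0$, with equality exactly when $M$ and $N$ are Tor-independent. Strict inequality occurs. For $R=k[\![x,y]\!]/(xy)$ and $M=N=R/(x)$, the higher Tors are $k$ in odd degrees and zero in even degrees, so $\eta_1^R(M,N)=-1/2$.
\end{remark}

\begin{remark}
If one is willing to quote the depth formula, the condition $(S_{c-1})$ on $M$ can be dropped as well. It is used only in Case 1, to see that $M_\fp$ is zero or maximal Cohen-Macaulay. In that case $N_\fp$ is maximal Cohen-Macaulay, so $M_\fp$ and $N_\fp$ are Tor-independent by Lemma~\ref{lem:mcm}. The depth formula \cite[Theorem 2.5]{HW} for such a pair reads
\[
\depth M_\fp+\depth N_\fp=\depth R_\fp+\depth(M\otimes_RN)_\fp,
\]
and it gives $\depth M_\fp=\depth(M\otimes_RN)_\fp\ge\height\fp$.
\end{remark}

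\begin{remark}
The assumption that the ambient ring is unramified enters only through Theorem~\ref{thm:LH}. We do not know whether that theorem holds for ramified regular local rings. If it does, then so does Theorem~\ref{thm:main}, with the same proof.
\end{remark}

\end{document}
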